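\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathbf i}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\PSL}{\mathrm{PSL}_2(\R)}
\newcommand{\PGL}{\mathrm{PGL}_2(\R)}
\newcommand{\SLt}{\widetilde{\mathrm{SL}_2(\R)}}
\newcommand{\SV}{\mathrm{SV}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cs}{\mathfrak{cs}}

\begin{document}

\title[Irrationality of Seifert volumes]{Chern--Simons theory, translation numbers,\\ and irrationality of Seifert volumes}
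\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the real numbers that occur as the Seifert volume $\SV(M)$ of a closed oriented $3$-manifold $M$.

We prove that the volume of any representation of any closed $3$-manifold group into $\mathrm{Iso}_e\SLt$ is, up to an integral multiple of $4\pi^2$, the Seifert volume of an irreducible $3$-manifold. Hence the Seifert volumes form a group modulo $4\pi^2$, and their rational span is $\pi^2$ times the span of the real parts of the Chern--Simons invariants of flat $\SL(\C)$-bundles.

We also prove that this span has infinite dimension. In particular, some Seifert volumes are not rational multiples of $\pi^2$, which answers a question of Derbez, Liu and Wang.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G=\mathrm{Iso}_e\SLt\cong\R\times_\Z\SLt$ be the identity component of the isometry group of the Seifert geometry. If $N$ is a closed connected oriented $3$-manifold, every representation $\rho\colon\pi_1N\to G$ has a volume $\vol(N,\rho)\in\R$. We write $\vol(N,G)$ for the set of these volumes. The \emph{Seifert volume} of Brooks and Goldman is
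$$\SV(N)=\max\{\,|v| : v\in\vol(N,G)\,\}.$$
The next theorem collects what we need from earlier work. See \cite{BG1,BG2,DLSW2} for the first three statements and \cite{DLW2} for the last one.

\begin{theorem}\label{known}
Let $N$ be a closed oriented $3$-manifold.
\begin{enumerate}
\item The volume is constant along paths of representations, and the set $\vol(N,G)$ is finite.
\item For any map $f\colon M\to N$ from a closed oriented $3$-manifold, $\vol(M,f^*\rho)=\deg(f)\,\vol(N,\rho)$.
\item If $N$ supports the Seifert geometry, with Euler number $e$ and base orbifold of Euler characteristic $\chi$, then $\SV(N)=4\pi^2\chi^2/|e|$.
\item If $N$ is a graph manifold, then $\vol(N,G)\subset\pi^2\Q$.
\end{enumerate}
\end{theorem}

Beyond graph manifolds, the general results on $\SV$ are estimates. Derbez, Liu and Wang \cite{DLW1} showed that a non-geometric irreducible manifold with a Seifert piece has a finite cover of positive Seifert volume. With Sun \cite{DLSW1}, they obtained superlinear growth in finite covers of manifolds of positive simplicial volume. Such estimates need only one good representation, whereas an exact value needs control of all of them. Khoi \cite{Kh} computed some examples, but the following question has remained open.

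\begin{question}\label{Q}
\
\begin{enumerate}
\item Which real numbers are Seifert volumes?
\item Is there a closed $3$-manifold whose Seifert volume is not a rational multiple of $\pi^2$?
\end{enumerate}
\end{question}

The second part was raised in \cite[Section 1.1]{DLW2}. It belongs with the rationality problems for secondary invariants studied by Cheeger--Simons \cite{CS}, Reznikov \cite{Re} and Neumann--Yang \cite{NY}.

Our two main theorems answer the first part modulo $4\pi^2$, and the second part completely.

\begin{theorem}\label{realization}
Let $N$ be a closed oriented $3$-manifold and let $\rho\colon\pi_1N\to G$ be any representation. Then there are a closed oriented irreducible $3$-manifold $M$ and an integer $y$ such that
$$\SV(M)=\vol(N,\rho)+4\pi^2y^2.$$
One can take $M$ to have exactly two JSJ pieces, one hyperbolic and one Seifert fibered.
\end{theorem}

\begin{theorem}\label{irrational}
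The Seifert volumes of closed oriented irreducible $3$-manifolds span an infinite-dimensional vector space over $\Q$. In particular, they are not all rational multiples of $\pi^2$.
\end{theorem}

Let $\mathcal S\subset\R$ be the $\Q$-span of all Seifert volumes. Let $\mathcal C\subset\R$ be the $\Q$-span of $1$ and of the real parts of the Chern--Simons invariants $\cs\in\C/\Z$ of all flat $\SL(\C)$-bundles over closed oriented $3$-manifolds.

\begin{corollary}\label{group}
\
\begin{enumerate}
\item The Seifert volumes form a subgroup of infinite rank of $\R/4\pi^2\Z$.
\item We have $\mathcal S=\pi^2\mathcal C$. In particular, $\pi^2$ times the Chern--Simons invariant of any closed hyperbolic $3$-manifold is a rational combination of Seifert volumes.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{virtual}
Let $M$ be a closed oriented $3$-manifold of positive simplicial volume. Then the sets $\vol(\widetilde M,G)$, where $\widetilde M$ runs over the finite covers of $M$, span the infinite-dimensional space $\mathcal S$.
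\end{corollary}

For a graph manifold, the same sets lie in the line $\pi^2\Q$, by Theorem \ref{known}(4).

We now describe the proofs and where their ingredients come from.

The difficulty in Theorem \ref{realization} is to make a prescribed representation win against all the others. We remove a null-homologous knot $K$ from $N$ and attach a circle bundle over a surface of large genus. As in the vanishing examples of \cite{DLW1}, a representation of the new manifold either kills the fiber in $\PSL$ or is abelian on the bundle. In the second case its volume is bounded independently of the genus. In the first case it comes from a representation of $N$, and its volume is increased by a square whose size is governed by the translation number of $K$ (Proposition \ref{gluing}). We then choose $K$ so that this translation number is nearly maximal only close to the prescribed representation (Proposition \ref{forcing}). Related rigidity properties of translation numbers appear in the work of Matsumoto \cite{Ma}, Calegari \cite{Ca} and Burger \cite{Bu}. We give a direct argument.

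After this, Theorem \ref{irrational} becomes a statement about arbitrary representations. We use cyclic branched covers of the knot $5_2$. By the variation formula of Kirk--Klassen \cite{KK} and Khoi \cite{Kh}, they carry representations whose volumes are rational multiples of the values of a single function $W(u)$ at points of $2\pi\ii\Q$. The derivative $W'$ is the logarithm of an algebraic function of $e^u$. We show that the values of such a function span a space of infinite dimension, unless $W$ is a polynomial (Theorem \ref{values}).

Two facts drive that proof. There are about $d^2$ roots of unity of order at most $d$ in a fixed arc, and each has degree at most $d$. Moreover, the Taylor expansion at $u=s$ of $W(u)-(u-s)W'(u)$ does not involve the logarithm $W'(s)$, and this function is only linear in $s$. We combine these facts with Laurent's interpolation determinants \cite{La}, a zero estimate of Shidlovsky type (compare \cite{BB}), and the device of passing to a subobject of extremal slope, familiar from \cite{FW}. For recent independence results on related numbers, obtained by other methods, see \cite{CDT,LL}.

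Section \ref{Sec-prelim} contains preliminaries. Sections \ref{Sec-CS}, \ref{Sec-forcing} and \ref{Sec-values} develop the three tools, and can be read independently of one another. The main results are proved in Sections \ref{Sec-computation} and \ref{Sec-irrational}.

\section{Preliminaries}\label{Sec-prelim}

\subsection{Volume of representations}
Put $H=\pi\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, so that $\exp(H)$ generates the center of $\SLt$. The group $G$ acts on the contractible space $X=\SLt$. It is generated by the left translations and by the central elements $\sh(t)$, $t\in\R$, which act by right multiplication by $\exp(tH)$. We have $\sh(n)=\exp(nH)$ for $n\in\Z$. The quotient of $G$ by its center is $\PSL$, and we write $\bar\rho$ for the projection of a representation $\rho$.

Let $\eta$ be the $H$-component of the Maurer--Cartan form of $X$, with respect to the trace form. It is $G$-invariant, and the volume form of $X$ is $4\pi^2\,\eta\wedge d\eta$. This is the normalization of Theorem \ref{known}(3). A \emph{developing map} for $\rho\colon\pi_1N\to G$ is a smooth $\rho$-equivariant map $D$ from the universal cover of $N$ to $X$. The form $\alpha=D^*\eta$ descends to $N$, and
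\begin{equation}\label{voldef}
\vol(N,\rho)=4\pi^2\int_N\alpha\wedge d\alpha .
\end{equation}

\begin{lemma}\label{open}
The volume of $\rho$ depends only on $\bar\rho$. For each $v\in\R$, the set of projections of representations of volume $v$ is open in $\mathrm{Hom}(\pi_1N,\PSL)$ and invariant under conjugation by $\PGL$.
\end{lemma}

\begin{proof}
Two lifts of $\bar\rho$ differ by a homomorphism to the center $\R$, so they are joined by a path. The space $\mathrm{Hom}(\pi_1N,\PSL)$ is locally path connected, and a path starting at a liftable representation lifts to $G$ \cite[Proposition 5.1]{DLSW2}. So the first two claims follow from Theorem \ref{known}(1). Conjugation by $\mathrm{diag}(1,-1)$ induces automorphisms of $G$ and $X$ that send $\eta$ to $-\eta$, and this does not change \eqref{voldef}.
\end{proof}

\subsection{Translation numbers}
The action of $\SLt$ on the universal cover of the projective line defines the translation number $\tau\colon\SLt\to\R$, normalized by $\tau(\exp(tH))=t$. It is continuous and conjugation invariant, and
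$$\tau(x^n)=n\tau(x),\qquad \tau(x\,\sh(n))=\tau(x)+n,\qquad|\tau(xy)-\tau(x)-\tau(y)|\le1$$
for $n\in\Z$. A commutator of elements of $G$ lies in $\SLt$ and depends only on their projections. So $[A,B]\in\SLt$ is well defined for $A,B\in\PSL$. We use the following form of the Milnor--Wood inequality and of its converse.

\begin{theorem}[\cite{Wo,EHN}]\label{MW}
If $x\in\SLt$ is a product of $g\ge1$ commutators, then $|\tau(x)|\le2g-1$. If $g\geq2$ and $|\tau(x)|\le2g-2$, then $x$ is a product of $g$ commutators.
\end{theorem}

\begin{lemma}\label{crossing}
Let $A,B\in\PSL$. Then $\tau[A,B]\ne0$ if and only if $A$ and $B$ are hyperbolic with crossing axes. In that case the sign of $\tau[A,B]$ is the sign of the crossing of the oriented axes, for a suitable orientation of the hyperbolic plane. If $\tr[A,B]\le-2$, then $\tau[A,B]=\pm1$.
\end{lemma}

\begin{proof}
An element has even translation number exactly when its trace is at least $2$, and odd translation number exactly when its trace is at most $-2$. Also $|\tau[A,B]|\le1$. It is classical that $\tr[A,B]<2$ exactly when $A,B$ are hyperbolic with crossing axes; see \cite{Go}. The pairs with a given sign of crossing form a connected set, and exchanging $A$ and $B$ reverses both signs.
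\end{proof}

If the axes cross at angle $\psi$ and the translation lengths are $\ell_A,\ell_B$, then
\begin{equation}\label{trcomm}
\tr[A,B]=2-4\sinh^2(\ell_A/2)\sinh^2(\ell_B/2)\sin^2\psi .
\end{equation}

\section{Chern--Simons theory and two volume formulas}\label{Sec-CS}

Let $K$ be an oriented null-homologous knot in a closed oriented $3$-manifold $N$, and let $Y$ be its exterior. Let $\lambda$ be the Seifert longitude. Orient the meridian $\mu$ so that $(\lambda,\mu)$ is a positive basis of $\partial Y$, and let $l,m\in\R/\Z$ be the corresponding angular coordinates. Fix a closed $1$-form $\phi$ on $Y$ that equals $dm$ near $\partial Y$. We also regard $\phi$ as a homomorphism $\pi_1Y\to\R$, and we write $\Phi$ for a primitive of $\phi$ on the universal cover. By the Stokes formula, every $1$-form $\alpha$ on $Y$ that is closed near $\partial Y$ satisfies
\begin{equation}\label{stokes}
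\int_Y\phi\wedge d\alpha=\int_{\partial Y}\alpha\wedge\phi=\int_\lambda\alpha .
\end{equation}

\subsection{Attaching a circle bundle}
Let $F_g$ be the compact oriented surface of genus $g$ with one boundary component. Put
$$M_g=Y\cup(F_g\times S^1),$$
where the fiber $S^1$ is glued to $\mu$ and $\partial F_g$ is glued to $\mu\lambda^{-1}$. The orientations of the two parts are compatible. For a representation $\rho'\colon\pi_1N\to G$, the element $\rho'(K)$ is a product of commutators, defined up to conjugacy. So $\tau(\rho'(K))$ makes sense.

\begin{proposition}\label{gluing}
Let $g\geq2$, and let $\rho\colon\pi_1M_g\to G$ be a representation.
\begin{enumerate}
\item If $\bar\rho(\mu)\ne1$, then $\vol(M_g,\rho)\in\vol(M_0,G)$.
\item If $\bar\rho(\mu)=1$, then there are a representation $\rho'\colon\pi_1N\to G$ and an integer $y$ with $|y-\tau(\rho'(K))|\le2g-1$ such that
\begin{equation}\label{square}
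\vol(M_g,\rho)=\vol(N,\rho')+4\pi^2y^2 .
\end{equation}
\item Every pair $(\rho',y)$ with $y\in\Z$ and $|y-\tau(\rho'(K))|\le2g-2$ arises from some $\rho$ as in {\rm(2)}.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The centralizer of a nontrivial element of $\PSL$ is a one-parameter subgroup, and its preimage in $G$ is a connected abelian group. For the element $\bar\rho(\mu)$, this preimage contains $\rho(\pi_1(F_g\times S^1))$. We can therefore move the images of the standard generators of $\pi_1F_g$ to the identity without changing $\rho$ on $\pi_1Y$. The resulting representation is pulled back by the degree one map $M_g\to M_0$ that pinches $F_g$ to a disc. Now apply Theorem \ref{known}(1) and (2).

(2) Write $\rho(\mu)=\sh(y)$ with $y\in\R$. The representation $\gamma\mapsto\rho(\gamma)\,\sh(-y\phi(\gamma))$ of $\pi_1Y$ kills $\mu$. It defines a representation $\rho'$ of $\pi_1N$ with $\rho'(K)=\rho(\lambda)$. The gluing gives
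\begin{equation}\label{relation}
\rho(\partial F_g)=\sh(y)\,\rho'(K)^{-1}.
\end{equation}
Both $\rho(\partial F_g)$ and $\rho'(K)$ lie in $\SLt$, so $y$ is an integer. The inequality follows from Theorem \ref{MW}.

To compute the volume, take a developing map $D'$ for $\rho'$ that depends only on $l$ in a neighborhood of the solid torus $\overline{N\setminus Y}$. Put $\alpha'=D'^*\eta$ and $b=\int_\lambda\alpha'$. Over $Y$, the map $D=\sh(y\Phi)\,D'$ is a developing map for $\rho$, and $\alpha=D^*\eta=\alpha'+y\phi$. The form $\alpha'\wedge d\alpha'$ vanishes on the solid torus. So \eqref{stokes} gives
$$\int_Y\alpha\wedge d\alpha=\frac{\vol(N,\rho')}{4\pi^2}+yb .$$
Let $\vartheta$ be the fiber coordinate of $F_g\times S^1$. Near the boundary, $\sh(-y\vartheta)D$ is independent of $\vartheta$. It extends to a $\rho|_{\pi_1F_g}$-equivariant map on the universal cover of $F_g$, because $X$ is contractible. This extends $D$ over $F_g\times S^1$, with $\alpha=\beta+y\,d\vartheta$ for a $1$-form $\beta$ on $F_g$. Then
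$$\int_{F_g\times S^1}\alpha\wedge d\alpha=y\int_{\partial F_g}\beta=y\Bigl(\int_\mu\alpha-\int_\lambda\alpha\Bigr)=y(y-b).$$
Adding the two integrals gives \eqref{square}.

(3) Define $\rho$ on $\pi_1Y$ by $\rho(\gamma)=\rho'(\gamma)\,\sh(y\phi(\gamma))$. By Theorem \ref{MW}, the right side of \eqref{relation} is a product of $g$ commutators. So $\rho$ extends over $F_g\times S^1$.
\end{proof}

\subsection{Arcs of elliptic representations}
Let $D$ be a developing map for a representation into the subgroup $\SLt$ of $G$. Then $A=D^{-1}dD$ is a flat $\mathfrak{sl}_2(\R)$-connection, whose $H$-component is $\alpha=D^*\eta$. Flatness shows that the Chern--Simons form $\tr(A\wedge dA+\frac23A\wedge A\wedge A)$ equals $\frac13\tr(A\wedge dA)$. In an orthogonal basis of $\mathfrak{sl}_2(\R)$ containing $H$, the three terms of $\tr(A\wedge dA)$ are equal, by the invariance of the trace form. Since $\tr(H^2)=-2\pi^2$, we obtain
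\begin{equation}\label{csform}
\tr\bigl(A\wedge dA+\tfrac23A\wedge A\wedge A\bigr)=-2\pi^2\,\alpha\wedge d\alpha .
\end{equation}

The next proposition is a version of the formula of \cite{KK,Kh}.

\begin{proposition}\label{variation}
Suppose that $N=S^3$. Let $\rho_x\colon\pi_1Y\to\SLt$ be a smooth family, indexed by an interval $I$, with
$$\rho_x(\mu)=\exp(xH),\qquad\rho_x(\lambda)=\exp(y(x)H).$$
Then there is a function $h$ on $I$ with $h'=-2y$ that has the following property. For every rational $x=a/Q\in I$ with $Q\geq1$, the number $4\pi^2Q\,h(x)$ is the volume of a representation into $G$ of the fundamental group of the $Q$-fold cyclic branched cover of $K$.
\end{proposition}

\begin{proof}
Choose a smooth family of developing maps $D_x$ that equal $\exp((xm+yl)H)$ on a lifted collar of $\partial Y$. Let $A_x$ and $\alpha_x$ be the associated forms. Near $\partial Y$ we have $A_x=\alpha_xH$ and $\alpha_x=x\,dm+y\,dl$. Put $c(x)=\int_Y\alpha_x\wedge d\alpha_x$. Along a family of flat connections, the derivative of the Chern--Simons form is $d\tr(\dot A\wedge A)$. Hence \eqref{csform} gives
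$$c'(x)=\int_{\partial Y}\dot\alpha_x\wedge\alpha_x=xy'-y .$$
So the function $h=c-xy$ satisfies $h'=-2y$.

Let $x=a/Q$. The representation $\gamma\mapsto\rho_x(\gamma)\,\sh(-x\phi(\gamma))$ kills $\mu^Q$, so it induces a representation for the branched cover. Its developing map $\sh(-x\Phi)D_x$ depends only on $l$ near the boundary. It therefore extends over the branching solid torus, which contributes nothing to \eqref{voldef}. By \eqref{stokes}, the volume is
$$4\pi^2Q\int_Y(\alpha_x-x\phi)\wedge d\alpha_x=4\pi^2Q\,(c(x)-xy).\qedhere$$
\end{proof}

\section{Forcing a representation by one translation number}\label{Sec-forcing}

Throughout this section, $\Gamma$ is a finitely generated group and $\rho_0\colon\Gamma\to\PSL$ is a representation with dense image. We fix a neighborhood $\mathcal U$ of $\rho_0$ in $\mathrm{Hom}(\Gamma,\PSL)$ that is invariant under conjugation by $\PGL$. If $s$ is a formal product of commutators of elements of $\Gamma$, every $\rho\colon\Gamma\to\PSL$ determines an element of $\SLt$. We denote its translation number by $\tau_\rho(s)$.

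\begin{proposition}\label{forcing}
There is a product of commutators $s$ such that
$$|\tau_\rho(s)|\le\tau_{\rho_0}(s)-3\qquad\text{for every }\rho\notin\mathcal U .$$
\end{proposition}

Let $\Gamma_e$ be the set of $\gamma\in\Gamma$ for which $\rho_0(\gamma)$ is elliptic of infinite order. For $C\in\PSL$ the number $\tr(C^2)=(\tr C)^2-2$ is well defined, and it is at least $-2$. We first show that the signs of these numbers determine $\rho_0$.

\begin{lemma}\label{signs}
Let $\rho_n\colon\Gamma\to\PSL$, $n\geq1$, be representations. Suppose that, for each $\gamma\in\Gamma_e$, the numbers $\tr(\rho_n(\gamma)^2)$ and $\tr(\rho_0(\gamma)^2)$ have the same sign for all large $n$. Then $\rho_n$ converges to $\rho_0$ after conjugation by suitable elements of $\PGL$.
\end{lemma}

\begin{proof}
Let $\gamma\in\Gamma_e$. Put $x_n=\tr(\rho_n(\gamma)^2)$, and write $x_0=2\cos\vartheta_0$. Apply the hypothesis to the elements $\gamma^{2^j}$. It shows that any given iterate of $x\mapsto x^2-2$ eventually has the same sign at $x_n$ as at $x_0$. Some iterate is negative at $x_0$, because $\vartheta_0/\pi$ is irrational. So $x_n=2\cos\vartheta_n$ with $\vartheta_n\in[0,\pi]$ for large $n$. The signs of $\cos(2^j\vartheta)$ for $0\le j<J$ confine $\vartheta\in[0,\pi]$ to an interval of length $2^{-J}\pi$. Hence $x_n\to x_0$. In other words,
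\begin{equation}\label{upto}
|\tr\rho_n(\gamma)|\longrightarrow|\tr\rho_0(\gamma)|\qquad\text{for every }\gamma\in\Gamma_e .
\end{equation}

By Selberg's lemma, the torsion elements of $\rho_0(\Gamma)$ have bounded order. Let $O$ be a small neighborhood of an irrational rotation. Then every product of one to four elements of $\rho_0^{-1}(O)$ lies in $\Gamma_e$. Since $\rho_0(\Gamma)$ is dense in a connected group, $\rho_0^{-1}(O)$ generates $\Gamma$. Choose generators $\gamma_1,\dots,\gamma_r$ in this set. Lift their images to $\SL(\R)$ so that $\tr\rho_n(\gamma_i)\to\tr\rho_0(\gamma_i)$, and regard the $\rho_n$ as representations of a free group.

Let $w$ be a positive word of length one or two whose trace converges to its value at $\rho_0$. By \eqref{upto}, the traces of $\gamma_iw$ and $\gamma_i^2w$ converge up to sign. We have
$$\tr(\gamma_i^2w)=\tr(\gamma_i)\tr(\gamma_iw)-\tr(w),$$
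and the three traces on the right are nonzero at $\rho_0$. So the trace of $\gamma_iw$ converges with the correct sign. Thus the traces of all positive words of length at most three converge. The trace of any word is a polynomial in these, so all traces converge.

Choose a word $\delta$ with $\rho_0(\delta)$ hyperbolic. Conjugate so that the matrices $\rho_n(\delta)$ are diagonal and converge to $\rho_0(\delta)$. The diagonal entries of $\rho_n(w)$ are determined by $\tr(w)$ and $\tr(\delta w)$, so they converge for every word $w$. Considering $ww'$, we see that the product of the upper right entry of $\rho_n(w)$ and the lower left entry of $\rho_n(w')$ converges too. By density, some $\rho_0(w_0)$ has both off-diagonal entries nonzero. Conjugate by diagonal matrices to make the upper right entry of $\rho_n(w_0)$ equal to $1$. Then all entries of all $\rho_n(w)$ converge.
\end{proof}

Call a pair $(a,b)$ of elements of $\Gamma$ \emph{positive} if $\tau[\rho_0(a),\rho_0(b)]=1$.

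\begin{lemma}\label{pairs}
There are finitely many positive pairs $(a_i,b_i)$ with the following property. If the numbers $\tau[\rho(a_i),\rho(b_i)]$ are all positive, or all negative, then $\rho\in\mathcal U$.
\end{lemma}

\begin{proof}
For $A,C\in\PSL$, let $\varepsilon(A,C)$ be the sign of $\tau[A,CAC^{-1}]$. We claim that
\begin{equation}\label{eps}
\varepsilon(A,C)\,\varepsilon(A,C^2)=\operatorname{sign}\tr(C^2)
\end{equation}
whenever the left side is nonzero. Indeed, $A$ is then hyperbolic by Lemma \ref{crossing}, and we may assume that its axis runs from $0$ to $\infty$. For $C=\left(\begin{smallmatrix}p&q\\r&s\end{smallmatrix}\right)$, the axis of $CAC^{-1}$ runs from $q/s$ to $p/r$. The axes cross exactly when $ps>0>qr$. The sign of the crossing is then the sign of $q/s$, which is the sign of $q\tr C$, up to a fixed convention. The upper right entry of $C^2$ is $q\tr C$. This proves \eqref{eps}.

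Let $\gamma\in\Gamma_e$ and $C=\rho_0(\gamma)$. Take a hyperbolic element $A$ of large translation length whose axis passes through the fixed point of $C$. By \eqref{trcomm}, both $[A,CAC^{-1}]$ and $[A,C^2AC^{-2}]$ have trace less than $-2$. This is an open condition, so by density it holds for some $A=\rho_0(a)$. By Lemma \ref{crossing}, the pairs $(a,\gamma a\gamma^{-1})$ and $(a,\gamma^2a\gamma^{-2})$ are positive, after exchanging their entries if necessary. Suppose that $\rho$ gives these two positive pairs translation numbers of the same nonzero sign. Then \eqref{eps} shows that $\tr(\rho(\gamma)^2)$ and $\tr(\rho_0(\gamma)^2)$ have the same sign.

Enumerate all positive pairs. If the lemma fails, then for each $n$ some $\rho_n\notin\mathcal U$ gives the first $n$ pairs translation numbers of the same nonzero sign. This sequence satisfies the hypothesis of Lemma \ref{signs}. So $\rho_n\in\mathcal U$ for large $n$, which is a contradiction.
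\end{proof}

\begin{proof}[Proof of Proposition \ref{forcing}]
Let $(a_i,b_i)$, $1\le i\le r$, be given by Lemma \ref{pairs}, and put
$$s=[a_1,b_1]^n\cdots[a_r,b_r]^n,\qquad n=2r+3 .$$
For any $\rho$, write $\tau_i=\tau[\rho(a_i),\rho(b_i)]\in[-1,1]$. Then $|\tau_\rho(s)-n\sum\tau_i|\le r$. In particular $\tau_{\rho_0}(s)\ge nr-r$. If $\rho\notin\mathcal U$, then some $\tau_i$ is at most $0$ and some $\tau_i$ is at least $0$. So $|\sum\tau_i|\le r-1$, and $|\tau_\rho(s)|\le n(r-1)+r=nr-r-3$.
\end{proof}

\section{Potential functions at roots of unity}\label{Sec-values}

This section contains no topology, and its notation is independent of the rest of the paper.

\begin{theorem}\label{values}
Let $W$ be a holomorphic function on an open disc $\mathbb D$ centered on the imaginary axis. Suppose that $e^{W'(u)}$ is algebraic over $\Q(e^u)$, and that $W''$ is not constant. Then the numbers $W(u)$, for $u\in\mathbb D\cap2\pi\ii\Q$, span an infinite-dimensional vector space over $\Q$.
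\end{theorem}

We argue by contradiction. Suppose that these numbers lie in a $\Q$-vector space $E$ of finite dimension $m$, and put
$$q=4m+7 .$$
We use the variable $z=e^u$ near the image of the center of $\mathbb D$.

\subsection{A differential ring}

\begin{lemma}\label{shifts}
There are arbitrarily small $u_1,\dots,u_q\in2\pi\ii\Q$ such that no nontrivial complex linear combination of $\log z$ and of the functions $L_i(z)=W'(\log z+u_i)$ is algebraic over $\C(z)$.
\end{lemma}

\begin{proof}
Put $f(z)=W''(\log z)$. This function is algebraic, and $f\,dz/z$ is the logarithmic differential of an algebraic function, so it has at most simple poles. Let $S\subset\C^*$ be the finite set of points over which $f$ has a branch point or a pole. If $S$ were empty, $f$ would be a rational function of a root of $z$ without any pole, hence constant. So $S\ne\emptyset$. Choose the $u_i$ so that the sets $e^{-u_i}S$ are disjoint.

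Suppose that $c_0\log z+\sum c_iL_i$ is algebraic. Its differential has at most simple poles, so the function has no poles and is constant. Thus $c_0+\sum c_if(e^{u_i}z)=0$. Continue this identity to a singularity of the $i$-th term, where the other terms are regular. We obtain $c_i=0$ for $i\geq1$, and then $c_0=0$.
\end{proof}

Fix such $u_i$. The functions $\omega_i=dL_i/dz$ are algebraic over $\Q(z)$. Let $\mathcal K=\Q(z,\omega_1,\dots,\omega_q)$ and $n=[\mathcal K:\Q(z)]$. Extend $d/dz$ to a derivation $D$ of the polynomial ring $\mathcal K[T,Z_1,\dots,Z_q]$ by
$$DT=1/z,\qquad DZ_i=-\omega_iT .$$
For $s\in\C$ and $P$ in this ring, let $P_s(z)$ be the function obtained by substituting
\begin{equation}\label{subst}
T=\log z-s,\qquad Z_i=W(\log z+u_i)-(\log z-s)L_i(z).
\end{equation}
Then $(DP)_s=dP_s/dz$. At the point $z=e^s$ we have $T=0$ and $Z_i=W(s+u_i)$.

\begin{lemma}\label{nondeg}
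If $P\ne0$, then $P_s\ne0$ for every $s$.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the field of meromorphic germs, at some fixed point, that are algebraic over $\C(z)$. We must show that the functions \eqref{subst} are algebraically independent over $\mathcal L$. The function $T$ is transcendental over $\mathcal L$, and the derivatives of the $Z_i$ lie in $\mathcal L(T)$. Suppose that the $Z_i$ are algebraically dependent over $\mathcal L(T)$. By Ostrowski's theorem \cite{Ko}, some nontrivial complex linear combination $F=\sum c_iZ_i$ lies in $\mathcal L(T)$.

On $\mathcal L(T)$, the derivation $\partial=\partial/\partial T$ commutes with $d/dz$. So $(\partial F)'=-\sum c_i\omega_i$ and $(\partial^2F)'=0$. Hence $\partial F=cT+f$ with $c\in\C$ and $f\in\mathcal L$. It follows that $c\log z+\sum c_iL_i+f$ is constant, contrary to Lemma \ref{shifts}.
\end{proof}

Choose a primitive element $t$ of $\mathcal K$ that is integral over $\Z[z]$, and put $\mathcal O=\Z[z,t]$. For $k\ge1$, let $\mathcal V$ be the space of polynomials of total degree at most $k$ in $T,Z_1,\dots,Z_q$ over $\mathcal K$. It is stable under $D$, and its dimension over $\Q(z)$ is
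$$r=n\binom{k+q+1}{q+1}.$$
Let $\Lambda\subset\mathcal V$ consist of the polynomials with coefficients in $\mathcal O$, and put $\mathcal V_0=\Q\Lambda$. The monomials $z^lt^\nu T^aZ^\alpha$ with $l\geq0$ and $0\le\nu<n$ form a $\Z$-basis of $\Lambda$. For $P\in\mathcal V_0$, let $\deg P$ be the largest exponent of $z$ that occurs in this basis, and let $\|P\|$ be the sum of the absolute values of the coefficients. Put $\delta_J=\mathrm{lcm}(1,\dots,J)$, so that $\delta_J\le4^J$.

\begin{lemma}\label{taylor}
There are a nonzero polynomial $p\in\Z[z]$ and a constant $c$, both independent of $k$, with the following properties. The operator $pD$ preserves $\Lambda$. If $P\in\Lambda$, $\deg P\le N$ and $j\le J$, then $P^{[j]}=p^jD^jP/j!$ satisfies
$$\delta_J^{2k}P^{[j]}\in\Lambda,\qquad\deg P^{[j]}\le N+cj,\qquad\|P^{[j]}\|\le c^{\,N+k+j}\|P\| .$$
\end{lemma}

\begin{proof}
For any $p$, the map $\Psi(P)=\sum_jP^{[j]}X^j$ is a ring homomorphism, with $\Psi(z)=z+pX$ and $\frac d{dX}\Psi(P)=p\Psi(DP)$.

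We first recall Eisenstein's argument. Let $F(z,t)=0$ be the monic minimal equation of $t$, and let $\mathfrak d\in\Z[z]$ be its discriminant, so that $\mathfrak d/F_t\in\mathcal O$. The equation $F(z+\mathfrak d^2X,t+\mathfrak dY)=0$ can be written as $Y=-(\mathfrak d/F_t)(F_zX+\cdots)$. The omitted terms have coefficients in $\mathcal O$ and degree at least two in $X,Y$. So there is a solution $Y\in X\mathcal O[[X]]$. Hence $\Psi(t)\in\mathcal O[[X]]$ whenever $\mathfrak d^2$ divides $p$.

Choose nonzero $p_i\in\Z[z]$ with $p_i\omega_i\in\mathcal O$, and take $p=\mathfrak d^2zp_1\cdots p_q$. Then $p\Psi(1/z)$ and the $p\Psi(\omega_i)$ also lie in $\mathcal O[[X]]$. In particular $pD$ preserves $\Lambda$. The series $\Psi(T)$ and $\Psi(Z_i)$ are obtained by one and two integrations in $X$. So their coefficients up to order $J$ become integral after multiplication by $\delta_J^2$. This gives the first claim.

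The operator $pD$ sends a basis monomial of degree $l$ to an element of degree at most $l+c_1$ and of norm at most $c_1(l+k)$, where $c_1$ is independent of $k$. Moreover
$$(j+1)P^{[j+1]}=(pD-jp')P^{[j]}.$$
The bound on the degree follows, and so does $\|P^{[j+1]}\|\le c_2\frac{N+k+j+1}{j+1}\|P^{[j]}\|$. Therefore $\|P^{[j]}\|\le c_2^j\binom{N+k+j}{j}\|P\|\le c_2^j\,2^{N+k+j}\|P\|$.
\end{proof}

\subsection{A zero estimate}
Fix a closed disc $\Omega=\{|z-z_0|\le\epsilon\}$ with $|z_0|=1$. We choose it so that $p$ has no zero on $\Omega$, and so that $t$ and the functions \eqref{subst} are defined and holomorphic near $\Omega$. For a large integer $d$, let $\Sigma$ be the set of roots of unity $\xi$ of order at most $d$ with $|\xi-z_0|\le\epsilon/4$. Counting fractions in an interval gives
\begin{equation}\label{count}
C^{-1}d^2\le|\Sigma|\le d^2 .
\end{equation}
Here and below, $C$ denotes positive constants that are \emph{independent of $k$ and $d$}. Constants implied by $O(\cdot)$ may depend on $k$ and $d$, but not on the parameters $J$ and $N$.

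For $\xi\in\Sigma$ we always write $s=\log\xi$. Define
$$\ev\colon\mathcal V_0\to\C^\Sigma,\qquad\ev(P)=\bigl(P_s(\xi)\bigr)_{\xi\in\Sigma}.$$
This map is $\Q[z]$-linear, where $z$ acts on $\C^\Sigma$ by the diagonal matrix with entries $\xi$. It takes only finitely many values on the basis monomials, because the $\xi$ are roots of unity. The $\xi$-coordinate of $\ev(P^{[j]})$ is $p(\xi)^jP_s^{(j)}(\xi)/j!$.

For a nonzero $D$-stable $\Q(z)$-subspace $U\subset\mathcal V$, put
$$U_0=U\cap\mathcal V_0,\qquad w(U)=\dim_\Q\ev(U_0),\qquad\text{and}\qquad\sigma=\min_U\frac{w(U)}{\dim U}.$$
The minimum is taken over a finite set of numbers.

The number $P_s(\xi)$ is a polynomial of degree at most $k$ in elements of $E$. Its coefficients lie in the field $\Q(\xi,t(\xi))$, which has degree at most $nd$. Hence $w(\mathcal V)\le|\Sigma|\,nd\binom{k+m}m$, and so
\begin{equation}\label{wbound}
w(\mathcal V)\le Cd^3k^m,\qquad\sigma\le\frac{w(\mathcal V)}r\le Cd^3k^{m-q-1}.
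\end{equation}
This is the only use of our assumption on $E$.

\begin{lemma}\label{full}
For every such $U$, the set $\ev(U_0)$ spans $\C^\Sigma$ over $\C$. In particular $\sigma>0$.
\end{lemma}

\begin{proof}
Let $P\in U_0$ be nonzero. All $P^{[j]}$ lie in $U_0$. By Lemma \ref{nondeg}, for each $\xi$ some $\ev(P^{[j]})$ has nonzero $\xi$-coordinate. The span of $\ev(U_0)$ is stable under a diagonal matrix with distinct entries, so it is a coordinate subspace. It is therefore all of $\C^\Sigma$.
\end{proof}

\begin{lemma}\label{zero}
Let $P\in\mathcal V_0$ be nonzero, and let $J\geq r$. If $\ev(P^{[j]})=0$ for all $j<J$, then $\sigma(J-r)\le\deg P+cr$.
\end{lemma}

\begin{proof}
Let $U$ be the $\Q(z)$-span of the $D^jP$, and put $e=\dim U$. The elements $P^{[0]},\dots,P^{[e-1]}$ of $U_0$ form a basis of $U$. Let $\Delta\in\Q[z]$ be their determinant with respect to a $\Q[z]$-basis of $U_0$. It is nonzero, and it divides the $e\times e$ minors of their coordinate matrix in the $\Q[z]$-basis $\{t^\nu T^aZ^\alpha\}$ of $\mathcal V_0$. By Lemma \ref{taylor},
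$$\deg\Delta\le e(\deg P+cr).$$

Let $U_1$ be the kernel of $\ev$ on $U_0$. The module $U_0/U_1$ is killed by the squarefree polynomial whose roots are the Galois conjugates $\zeta$ of the points of $\Sigma$. After tensoring with $\C$, it is the direct sum of its fibers at these points $\zeta$. Denote their dimensions by $w_\zeta$, so that $\sum_\zeta w_\zeta=w(U)$.

Fix $\zeta$. Choose a basis $\ell_1,\dots,\ell_e$ of the dual of the fiber of $U_0$ at $\zeta$, such that the first $w_\zeta$ of these forms vanish on $U_1$. We have $p(\zeta)\ne0$, because $p$ has rational coefficients and no zero in $\Sigma$. So the differential system defined by $pD$ on $U_0$ is regular at $\zeta$. Consequently each $\ell_a$ is the constant term of a $\Q[z]$-linear map
$$\tilde\ell_a\colon U_0\to\C[[z-\zeta]]\qquad\text{with}\qquad\tilde\ell_a(pDQ)=p\,\tilde\ell_a(Q)'\quad\text{for all }Q\in U_0 .$$
Since $P^{[j]}\in U_1$ for $j<J$, the series $\tilde\ell_a(P)$ vanishes to order at least $J$ for $a\le w_\zeta$. The Wronskian of $\tilde\ell_1(P),\dots,\tilde\ell_e(P)$ is $\Delta$ times a unit of $\C[[z-\zeta]]$. So $\Delta$ vanishes at $\zeta$ to order at least $w_\zeta(J-e)$.

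Summing over $\zeta$, we obtain $\sigma e(J-r)\le w(U)(J-e)\le\deg\Delta\le e(\deg P+cr)$.
\end{proof}

\subsection{An interpolation determinant}

\begin{proposition}\label{det}
We have $|\Sigma|^2\le Ck\,w(\mathcal V)\,(\sigma+k)$.
\end{proposition}

\begin{proof}
Fix a subspace $U$ that attains the minimum $\sigma$. Put $e=\dim U$ and $w=w(U)=\sigma e$. Choose a $\Q(z)$-basis $b_1,\dots,b_e$ of $U$ contained in $\Lambda$. The group $\ev(U\cap\Lambda)$ is free abelian of rank $w$, and we fix a basis $v_1,\dots,v_w$ of it.

Let $J$ tend to infinity, and put $N=\lfloor\sigma J\rfloor-c_0$, with a constant $c_0$ chosen below. Consider the matrix whose columns are indexed by the $B=eN$ elements
$$P=z^lb_i,\qquad0\le l<N,\quad1\le i\le e .$$
Its rows come in $J$ blocks of $w$ rows each. For $0\le j<J$, block $j$ lists the coordinates of $\ev(P^{[j]})$ in the basis $v_1,\dots,v_w$. By Lemma \ref{taylor}, the entries lie in $\delta_J^{-2k}\Z$. They have absolute value $O(C^{N+J})$, because $\ev$ takes finitely many values on the basis monomials.

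By Lemma \ref{zero}, we can choose $c_0=O(1)$ so that this matrix has rank $B$. Take a nonzero $B\times B$ minor $\mathcal D$. Then
\begin{equation}\label{lower}
\log|\mathcal D|\ge-2kB\log\delta_J\ge-CkwJ^2 .
\end{equation}

The matrix has $wJ=B+O(1)$ rows. So $\mathcal D$ contains all but $O(1)$ of the blocks completely. By Lemma \ref{full}, the $|\Sigma|\times w$ matrix with columns $v_1,\dots,v_w$ has rank $|\Sigma|$. Complete it to an invertible $w\times w$ matrix by adding standard basis rows, and multiply every complete block of $\mathcal D$ on the left by this fixed matrix. This changes $\log|\mathcal D|$ by $O(J)$. The new determinant has
$$B_0=|\Sigma|J-O(1)$$
\emph{analytic rows}. They are indexed by pairs $(\xi,j)$, and their entries are $p(\xi)^jP_s^{(j)}(\xi)/j!$. The remaining rows are rows of the original matrix.

The functions \eqref{subst} are of degree one in $s$. So for each column $P$ we can write
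$$P_s(z)=\sum_{\nu=0}^k\sum_{a\ge0}f_{\nu,a}(P)\,s^\nu\Bigl(\frac{z-z_0}\epsilon\Bigr)^a ,$$
where the coefficients do not depend on $s$. Cauchy's inequality on $\Omega$ gives $f_{\nu,a}(P)=O(C^N)$, uniformly in $a$. Cauchy's inequality on the circle of radius $\epsilon/4$ about $\xi$ shows that the $j$-th Taylor coefficient of $((z-z_0)/\epsilon)^a$ at $\xi$ is at most $(4/\epsilon)^j2^{-a}$ in absolute value. Thus every analytic row is a linear combination of the same row vectors $\mathbf f_{\nu,a}=(f_{\nu,a}(P))_P$, and the coefficient of $\mathbf f_{\nu,a}$ is $O(C^J2^{-a})$.

Expand the determinant by multilinearity in the analytic rows. A term vanishes unless its $B_0$ indices $(\nu,a)$ are distinct. In that case each value of $a$ occurs at most $k+1$ times, so
$$\sum a\ \ge\ \frac{B_0^2}{2(k+1)}-B_0 .$$
We use one factor $2^{-\sum a/2}$ for this estimate. The other factor $2^{-\sum a/2}$ has sum at most $(4(k+1))^{B_0}$ over all choices of indices. Bounding each $B\times B$ determinant by $B!$ times the product of the largest entries of its rows, we find
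$$\log|\mathcal D|\le-\frac{\log2}{4(k+1)}|\Sigma|^2J^2+CB(N+J)+O(J\log J).$$
Here $B(N+J)\le w(\sigma+1)J^2$. Compare with \eqref{lower}, divide by $J^2$, and let $J\to\infty$. Since $w\le w(\mathcal V)$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{values}]
Take $d=k^{m+3}$, with $k$ large. Since $q=4m+7$, the second inequality of \eqref{wbound} gives $\sigma\le Ck$. Proposition \ref{det}, together with \eqref{count} and \eqref{wbound}, then gives $d^4\le Cd^3k^{m+2}$. That is, $k\le C$. This is false for large $k$.
\end{proof}

\section{Volume computation}\label{Sec-computation}

We now combine Propositions \ref{gluing} and \ref{forcing}.

\begin{proof}[Proof of Theorem \ref{realization}]
Let $\rho_0\colon\pi_1N\to G$ be the given representation, and put $v=\vol(N,\rho_0)$. We may assume that $\bar\rho_0$ has dense image. To arrange this, take the connected sum of $N$ with two copies of $S^1\times S^2$, and send the two new generators to elements whose projections generate a dense subgroup. The volume is unchanged, by Theorem \ref{known}(1) and (2).

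Let $\mathcal U$ be the set of projections of representations of $\pi_1N$ of volume $v$. By Lemma \ref{open}, Proposition \ref{forcing} applies to $\bar\rho_0$ and $\mathcal U$. It gives a product of commutators $s\in\pi_1N$. By a theorem of Myers \cite{My}, every free homotopy class in $N$ contains a knot with hyperbolic complement. Let $K$ be such a knot representing $s$. It is null-homologous, and $\tau(\rho'(K))=\tau_{\bar\rho'}(s)$ for every $\rho'\colon\pi_1N\to G$. For $g\ge2$, the manifold $M_g$ of Section \ref{Sec-CS} is irreducible, and its JSJ pieces are $Y$ and $F_g\times S^1$.

Put $\tau_0=\tau(\rho_0(K))$ and $y_0=\lfloor\tau_0\rfloor+2g-2$. By Proposition \ref{gluing}(3), the pair $(\rho_0,y_0)$ comes from a representation of $\pi_1M_g$. Let $y_1$ be the largest value of $|y|$ among the pairs $(\rho',y)$ with $\bar\rho'\in\mathcal U$ that come from representations of $\pi_1M_g$. It exists because $\vol(M_g,G)$ is finite, and $y_1\ge y_0$. Then $v+4\pi^2y_1^2\in\vol(M_g,G)$. We show that for large $g$ no volume has greater absolute value.

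By Proposition \ref{gluing}, there are three kinds of representations $\rho$ of $\pi_1M_g$.

If $\bar\rho(\mu)\ne1$, then $|\vol(M_g,\rho)|\le\SV(M_0)$, which does not depend on $g$.

If $\bar\rho(\mu)=1$ and $\bar\rho'\notin\mathcal U$, then our choice of $s$ gives
$$|y|\le(\tau_0-3)+(2g-1)<y_0-1 .$$
Hence $|\vol(M_g,\rho)|\le\SV(N)+4\pi^2(y_0-1)^2$. This is less than $v+4\pi^2y_0^2$ for large $g$.

If $\bar\rho(\mu)=1$ and $\bar\rho'\in\mathcal U$, then $\vol(M_g,\rho)=v+4\pi^2y^2$ with $|y|\le y_1$. For large $g$, its absolute value is at most $v+4\pi^2y_1^2$.

Therefore $\SV(M_g)=v+4\pi^2y_1^2$ for all large $g$.
\end{proof}

The maximum is attained at a positive volume. So the theorem also holds with the convention of \cite{DLW1}, where $\SV$ is defined without absolute values.

\section{Seifert volumes are not rationally related}\label{Sec-irrational}

\subsection{A curved arc of representations}
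Real parabolic representations of knot groups give rise to elliptic arcs; this is used systematically by Culler and Dunfield \cite{CD}. We need one such arc, together with the fact that it is not a straight segment.

\begin{lemma}\label{arc}
Let $Y$ be the exterior of the knot $5_2$. There is a family $\rho_x$ as in Proposition \ref{variation} for which $y$ is real analytic and not affine, and $e^{2\pi\ii y}$ is algebraic over $\Q(e^{2\pi\ii x})$.
\end{lemma}

\begin{proof}
The knot group is $\langle a,b\mid wa=bw\rangle$, where $w=aba^{-1}b^{-1}ab$ and $a=\mu$. By Riley \cite{Ri}, there is a polynomial $R$ with integer coefficients such that
$$a\mapsto\begin{pmatrix}\xi&1\\0&\xi^{-1}\end{pmatrix},\qquad b\mapsto\begin{pmatrix}\xi&0\\-\nu&\xi^{-1}\end{pmatrix}$$
defines a representation exactly when $R(\xi^2+\xi^{-2},\nu)=0$. At $\xi=1$ this polynomial is the upper left entry of $w$, namely
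$$R(2,\nu)=1-2\nu+\nu^2-\nu^3 .$$
This cubic is irreducible over $\Q$, and it has a root $\nu_0\in(0,1)$. The holonomy of the hyperbolic structure is given by another of its roots.

Put $\xi=e^{\pi\ii x}$. The implicit function theorem gives a real analytic solution $\nu(x)>0$ for $x$ near $0$, with $\nu(0)=\nu_0$. The corresponding representations are irreducible and have real characters. They are not unitary, since $\tr(ab^{-1})=2+\nu>2$. So they are conjugate into $\SL(\R)$. They lift to $\SLt$, since $H^2(Y;\Z)=0$. On a small interval of positive $x$, we can choose the conjugations and lifts smoothly, with $\rho_x(\mu)=\exp(xH)$. The longitude commutes with $\mu$, so $\rho_x(\lambda)=\exp(y(x)H)$ for some function $y$.

In Riley's coordinates, the image of $\lambda$ is $\left(\begin{smallmatrix}\ell&\kappa\\0&\ell^{-1}\end{smallmatrix}\right)$ with $\ell,\kappa\in\Z[\xi^{\pm1},\nu]$. Thus $e^{2\pi\ii y}=\ell^2$ is analytic in $x$ and algebraic over $\Q(\xi^2)$.

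Suppose that $y$ is affine. Then $\ell$ is a constant times $\xi^r$, for all $x$ near $0$, and $r$ is rational because $\ell$ is algebraic in $\xi$. Commutation with $a$ gives $\kappa\,(\xi-\xi^{-1})=\ell-\ell^{-1}$. Letting $x\to0$, we obtain $\kappa(1,\nu_0)=\pm r\in\Q$. By Galois conjugation, $\kappa$ is also rational at the holonomy representation. But there it is, up to sign, the cusp shape, which is not real. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{irrational}]
Let $h$ be the function that Proposition \ref{variation} associates with the family of Lemma \ref{arc}. It is real analytic, since $h'=-2y$. So
$$W(u)=2\pi^2\,h\Bigl(\frac u{2\pi\ii}\Bigr)$$
extends to a holomorphic function on a disc centered on the imaginary axis, and $W'(u)=2\pi\ii\,y(u/2\pi\ii)$. By Lemma \ref{arc}, the hypotheses of Theorem \ref{values} hold. Hence the numbers $\pi^2h(x)$, for rational $x$, span an infinite-dimensional space over $\Q$.

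By Proposition \ref{variation}, a nonzero integral multiple of each of these numbers is the volume of a representation. By Theorem \ref{realization}, that volume differs from the Seifert volume of an irreducible manifold by an element of $\pi^2\Q$.
\end{proof}

\subsection{The span of the Seifert volumes}

\begin{proof}[Proof of Corollary \ref{group}]
(1) The volumes of all representations of all closed oriented $3$-manifolds form a subgroup of $\R$. Indeed, connected sums add volumes, and reversing the orientation changes their sign. This subgroup contains every Seifert volume. By Theorem \ref{realization}, the two sets have the same image in $\R/4\pi^2\Z$. The rank is infinite by Theorem \ref{irrational}.

(2) We have $\pi^2\in\mathcal S$ by Theorem \ref{known}(3). So Theorem \ref{realization} shows that $\mathcal S$ is spanned by the volumes of all representations. If $\bar\rho$ lifts to $G$, its integral Euler class is torsion. That class vanishes in a finite cover, where $\bar\rho$ lifts to $\SLt$. By Lemma \ref{open}, $\mathcal S$ is therefore spanned by the volumes of representations into $\SLt$. Normalize $\cs$ as $1/8\pi^2$ times the integral of the Chern--Simons form. For such a representation, \eqref{csform} gives
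\begin{equation}\label{csvol}
\cs\equiv-\frac{\vol}{16\pi^2}\pmod\Z .
\end{equation}
Hence $\mathcal S\subset\pi^2\mathcal C$.

For the converse, we regard all groups as discrete. The invariant $\cs$ is a homomorphism $H_3(\SL(\C);\Z)\to\C/\Z$ that commutes with complex conjugation. So $2\operatorname{Re}\cs(\beta)=\cs(\beta+\bar\beta)$. The image of $H_3(\SL(\R);\Q)$ in $H_3(\SL(\C);\Q)$ is the whole subspace fixed by complex conjugation; see \cite{DPS} and \cite[Chapter 9]{Du}. Since $\SL(\R)$ is perfect, the Gysin sequence shows that $H_3(\SLt;\Z)\to H_3(\SL(\R);\Z)$ is onto. Every three-dimensional homology class is represented by a closed oriented $3$-manifold. So a nonzero multiple of $\beta+\bar\beta$ comes from a representation of a $3$-manifold group into $\SLt$. Now \eqref{csvol} gives $\pi^2\mathcal C\subset\mathcal S$.

Finally, modulo $\Q$, the Chern--Simons invariant of a closed hyperbolic $3$-manifold is a rational multiple of $\operatorname{Re}\cs$ of its lifted holonomy \cite{Yo}.
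\end{proof}

\begin{proof}[Proof of Corollary \ref{virtual}]
By Sun's theorem \cite{Su}, every closed oriented $3$-manifold $N$ receives a degree one map from some finite cover $\widetilde M$ of $M$. Then $\vol(N,G)\subset\vol(\widetilde M,G)$ by Theorem \ref{known}(2). The sets $\vol(N,G)$ span $\mathcal S$, as shown in the previous proof, and $\mathcal S$ has infinite dimension by Theorem \ref{irrational}.
\end{proof}

\section{Conclusions}

Although the Seifert volume is defined as a maximum, modulo $4\pi^2$ it takes every value that the volume of a representation can take. The rationality that holds for graph manifolds already fails for manifolds with one hyperbolic piece and one Seifert piece.

The method has limits. Theorem \ref{values} is a statement about a whole family of numbers. It does not identify an individual manifold whose Seifert volume is incommensurable with $\pi^2$, and it does not give transcendence. Proposition \ref{gluing} relies on the centrality of the fiber, so our manifolds always contain an essential torus. We end with two problems that remain open.

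\begin{problem}
Is there a closed hyperbolic $3$-manifold whose Seifert volume is not a rational multiple of $\pi^2$?
\end{problem}

By Corollary \ref{virtual}, there are hyperbolic manifolds with representations whose volumes are incommensurable with $\pi^2$. We do not know whether these volumes can be maximal.

\begin{problem}
Is every positive volume of a representation equal to the Seifert volume of some closed $3$-manifold?
\end{problem}

A positive answer would remove the term $4\pi^2y^2$ from Theorem \ref{realization} for positive volumes, and would complete the answer to Question \ref{Q}(1).

\begin{thebibliography}{DLSW2}

\bibitem[BB]{BB} D.~Bertrand and F.~Beukers, \emph{\'Equations diff\'erentielles lin\'eaires et majorations de multiplicit\'es}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{18} (1985), 181--192.

\bibitem[BG1]{BG1} R.~Brooks and W.~Goldman, \emph{The Godbillon--Vey invariant of a transversely homogeneous foliation}, Trans. Amer. Math. Soc. \textbf{286} (1984), 651--664.

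\bibitem[BG2]{BG2} R.~Brooks and W.~Goldman, \emph{Volumes in Seifert space}, Duke Math. J. \textbf{51} (1984), 529--545.

\bibitem[Bu]{Bu} M.~Burger, \emph{An extension criterion for lattice actions on the circle}, in Geometry, Rigidity, and Group Actions, Univ. Chicago Press, 2011, 3--31.

\bibitem[Ca]{Ca} D.~Calegari, \emph{Dynamical forcing of circular groups}, Trans. Amer. Math. Soc. \textbf{358} (2006), 3473--3491.

\bibitem[CDT]{CDT} F.~Calegari, V.~Dimitrov and Y.~Tang, \emph{The linear independence of $1$, $\zeta(2)$, and $L(2,\chi_{-3})$}, arXiv:2408.15403.

\bibitem[CS]{CS} J.~Cheeger and J.~Simons, \emph{Differential characters and geometric invariants}, Lecture Notes in Math. \textbf{1167}, Springer, 1985, 50--80.

\bibitem[CD]{CD} M.~Culler and N.~M.~Dunfield, \emph{Orderability and Dehn filling}, Geom. Topol. \textbf{22} (2018), 1405--1457.

\bibitem[DLSW1]{DLSW1} P.~Derbez, Y.~Liu, H.~Sun and S.~Wang, \emph{Positive simplicial volume implies virtually positive Seifert volume for $3$-manifolds}, Geom. Topol. \textbf{21} (2017), 3159--3190.

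\bibitem[DLSW2]{DLSW2} P.~Derbez, Y.~Liu, H.~Sun and S.~Wang, \emph{Volume of representations and mapping degree}, Adv. Math. \textbf{351} (2019), 570--613.

\bibitem[DLW1]{DLW1} P.~Derbez, Y.~Liu and S.~Wang, \emph{Chern--Simons theory, surface separability, and volumes of $3$-manifolds}, J. Topol. \textbf{8} (2015), 933--974.

\bibitem[DLW2]{DLW2} P.~Derbez, Y.~Liu and S.~Wang, \emph{Volume of Seifert representations for graph manifolds and their finite covers}, arXiv:2006.14770.

\bibitem[Du]{Du} J.~L.~Dupont, \emph{Scissors Congruences, Group Homology and Characteristic Classes}, World Scientific, 2001.

\bibitem[DPS]{DPS} J.~L.~Dupont, W.~Parry and C.-H.~Sah, \emph{Homology of classical Lie groups made discrete, II}, J. Algebra \textbf{113} (1988), 215--260.

\bibitem[EHN]{EHN} D.~Eisenbud, U.~Hirsch and W.~Neumann, \emph{Transverse foliations of Seifert bundles and self-homeomorphism of the circle}, Comment. Math. Helv. \textbf{56} (1981), 638--660.

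\bibitem[FW]{FW} G.~Faltings and G.~W\"ustholz, \emph{Diophantine approximations on projective spaces}, Invent. Math. \textbf{116} (1994), 109--138.

\bibitem[Go]{Go} W.~Goldman, \emph{The modular group action on real $\mathrm{SL}(2)$-characters of a one-holed torus}, Geom. Topol. \textbf{7} (2003), 443--486.

\bibitem[Kh]{Kh} V.~T.~Khoi, \emph{A cut-and-paste method for computing the Seifert volumes}, Math. Ann. \textbf{326} (2003), 759--801.

\bibitem[KK]{KK} P.~Kirk and E.~Klassen, \emph{Chern--Simons invariants of $3$-manifolds decomposed along tori and the circle bundle over the representation space of $T^2$}, Comm. Math. Phys. \textbf{153} (1993), 521--557.

\bibitem[Ko]{Ko} E.~R.~Kolchin, \emph{Algebraic groups and algebraic dependence}, Amer. J. Math. \textbf{90} (1968), 1151--1164.

\bibitem[LL]{LL} L.~Lai and J.~Li, \emph{A partial result towards the Chowla--Milnor conjecture}, arXiv:2505.12687.

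\bibitem[La]{La} M.~Laurent, \emph{Sur quelques r\'esultats r\'ecents de transcendance}, Ast\'erisque \textbf{198--200} (1991), 209--230.

\bibitem[Ma]{Ma} S.~Matsumoto, \emph{Numerical invariants for semiconjugacy of homeomorphisms of the circle}, Proc. Amer. Math. Soc. \textbf{98} (1986), 163--168.

\bibitem[My]{My} R.~Myers, \emph{Excellent $1$-manifolds in compact $3$-manifolds}, Topology Appl. \textbf{49} (1993), 115--127.

\bibitem[NY]{NY} W.~D.~Neumann and J.~Yang, \emph{Rationality problems for $K$-theory and Chern--Simons invariants of hyperbolic $3$-manifolds}, Enseign. Math. (2) \textbf{41} (1995), 281--296.

\bibitem[Re]{Re} A.~Reznikov, \emph{Rationality of secondary classes}, J. Differential Geom. \textbf{43} (1996), 674--692.

\bibitem[Ri]{Ri} R.~Riley, \emph{Nonabelian representations of $2$-bridge knot groups}, Quart. J. Math. Oxford (2) \textbf{35} (1984), 191--208.

\bibitem[Su]{Su} H.~Sun, \emph{Virtual domination of $3$-manifolds II}, arXiv:2110.10653.

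\bibitem[Wo]{Wo} J.~W.~Wood, \emph{Bundles with totally disconnected structure group}, Comment. Math. Helv. \textbf{46} (1971), 257--273.

\bibitem[Yo]{Yo} T.~Yoshida, \emph{The $\eta$-invariant of hyperbolic $3$-manifolds}, Invent. Math. \textbf{81} (1985), 473--514.

\end{thebibliography}

\end{document}
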